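\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Ces\`aro averages of Goldbach numbers:\\ the exact range of the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11M26}
\keywords{Goldbach numbers, explicit formulae, Ces\`aro averages, Landau's formula}

\begin{abstract}
Write $r_G(n)=\sum_{m_1+m_2=n}\Lambda(m_1)\Lambda(m_2)$. We determine,
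unconditionally, all real $x>2$ and $k$ for which the series
\[
  \sum_{\rho_1}\sum_{\rho_2}
  \frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+k+1)}x^{\rho_1+\rho_2}
\]
over pairs of non-trivial zeros of $\zeta(s)$ converges, and we show that
the explicit formula of Languasco and Zaccagnini for the Ces\`aro average
of order $k$ of $r_G$ holds in all these cases. Outside an explicit closed
countable set of values of $x$ the range is $k>-1$, and truncation at
height $T$ costs $\cO(T^{-k-1}\log^5T)$, with an optimal exponent of $T$.
At $k=-1$ we obtain an analogue of Landau's formula which detects the
individual values of $r_G$.
\end{abstract}
\maketitle

\section{Introduction}

Languasco \& Zaccagnini \cite{LZ2015} found an explicit formula for the
Ces\`aro averages of order $k>1$ of
\[
  r_G(n)=\sum_{m_1+m_2=n}\Lambda(m_1)\Lambda(m_2),
\]
and suggested that $k>1/2$ should be enough. Later work reached $k>0$ and,
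in a modified form, $k=0$. Here we find the exact range of validity of the
formula, which turns out to include negative orders.

Let $\rho=\beta+i\gamma$, with or without subscripts, denote a non-trivial
zero of $\zeta(s)$. Zeros are counted with multiplicity. For real $x>2$ put
\[
  G_k(x)=\sideset{}{'}\sum_{n\le x}r_G(n)\frac{(1-n/x)^k}{\Gamma(k+1)},
  \qquad
  A_k(x)=\sum_\rho\frac{\Gamma(\rho)}{\Gamma(\rho+k+2)}x^{\rho+1},
\]
where a term $n=x$ is halved if $k=0$ and dropped otherwise. The series
$A_k(x)$ converges absolutely for $k>-1$. Put also
\[
  B_k(x;T_1,T_2)=\sum_{|\gamma_1|\le T_1}\sum_{|\gamma_2|\le T_2}
  \frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+k+1)}x^{\rho_1+\rho_2}.
\]
As usual, the double series is said to converge to $B_k(x)$ if
$B_k(x;T_1,T_2)\to B_k(x)$ as $\min(T_1,T_2)\to\infty$. Finally, let
\[
  \cP=\{p^j\colon p\text{ prime},\ j\in\Z\}
\]
be the set formed by the prime powers, their reciprocals and $1$. Our main
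result reads as follows.

\begin{Theorem}\label{T1}
Let $x>2$ and $k$ be real. The double series $B_k(x)$ converges if and only if
\begin{itemize}
\item[(a)] $k\ge0$, when $x\in\cP+\cP$;
\item[(b)] $k+\beta>0$ for every zero $\rho$, when $x\in\cP$ and $x\notin\cP+\cP$;
\item[(c)] $k>-1$, for all other $x$.
\end{itemize}
Whenever it converges, we have
\begin{equation}\label{main}
  G_k(x)=\frac{x^2}{\Gamma(k+3)}-2A_k(x)+B_k(x)+R_k(x),
\end{equation}
where $R_k(x)$ is given by \eqref{R-def} below. For every $k>-1$,
\begin{equation}\label{R-asymp}
  R_k(x)\sim-\frac{2\log(2\pi)}{\Gamma(k+2)}\,x
\end{equation}
as $x\to\infty$ with a fixed fractional part, for instance through the integers.
\end{Theorem}

All three cases occur among the integers: examples are $4$, $149$ and $959$
respectively. The Riemann Hypothesis (RH) holds exactly when the condition
in (b) is equivalent to $k>-1/2$. A proof of RH has recently been announced;
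see Liu's account \cite{Liu} of the construction of Alp\"oge. Our arguments
do not depend on it.

The set $\cS=\cP\cup(\cP+\cP)$ is countable and closed in $(0,\infty)$. Let
$\delta(x)=\min(1,\operatorname{dist}(x,\cS))$, and note that
$\delta(x)\ge1/4$ if $x>2$ has fractional part $3/4$. In case (c) we have a
truncated formula which is uniform in $x$.

\begin{Theorem}\label{T2}
Let $k>-1$, $x>2$, $x\notin\cS$ and $T=\min(T_1,T_2)\ge10$. Then
\[
  G_k(x)=\frac{x^2}{\Gamma(k+3)}-2A_k(x)+B_k(x;T_1,T_2)+R_k(x)
  +\cO_k\Bigl(\frac{x^2\log^5(xT)}{\delta(x)\,T^{k+1}}\Bigr).
\]
For fixed $x$ and $k$, the error is not $o(T^{-k-1}\log T)$.
\end{Theorem}

Differencing the case $k=0$ gives, for integers $N\ge4$ and $10\le T\le N^2$,
\begin{equation}\label{individual}
  r_G(N)=N+\Bigl[B_0(x;T,T)-2A_0(x)\Bigr]_{x=N-1/4}^{x=N+3/4}
  +\cO\Bigl(\frac{N^2\log^5N}{T}\Bigr).
\end{equation}
Thus the pairs of zeros up to height $N\log^6N$ suffice to give $r_G(N)$
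within $o(N)$.

Goldbach numbers fall under case (a). For them too the formula survives down
to $k>-1$, once an elementary divergent term is removed. Only the prime
powers have to be excluded.

\begin{Theorem}\label{T3}
Fix $x>2$ with $x\notin\cP$, $-1<k<0$, an irrational $\lambda>0$ and
$\eps>0$. There are explicit constants $\alpha_0,\alpha_1$, depending on
$x,k,\lambda$, such that, as $T\to\infty$,
\[
  G_k(x)=\frac{x^2}{\Gamma(k+3)}-2A_k(x)+B_k(x;\lambda T,T)
  -\frac{\alpha_0+\alpha_1\log T}{T^k}+R_k(x)+\cO(T^{-k-1+\eps}).
\]
If $x=N$ is an integer and $N-1\notin\cP$, then $\alpha_1=0$ and
\[
  \alpha_0=\frac{\sin(\pi k/2)}{\pi kN^k}
  \sum_{m_1+m_2=N}\Lambda(m_1)\Lambda(m_2)\max(m_1/\lambda,m_2)^k.
\]
\end{Theorem}

At the endpoint $k=-1$, the rate of divergence detects $r_G(N)$, just as
Landau's formula \cite{Landau} for $\sum_{0<\gamma\le T}N^\rho$ detects
$\Lambda(N)$.

\begin{Theorem}\label{T4}
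For a fixed integer $N\ge3$ and $T\to\infty$,
\[
  \sum_{|\gamma_1|+|\gamma_2|\le T}
  \frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2)}N^{\rho_1+\rho_2}
  =\frac T\pi\Bigl(r_G(N)-2\Lambda(N-1)\log\frac T{2\pi eN}\Bigr)+o(T).
\]
The error is $\cO_N(T^{1/2}\log^5T)$ if $N$ is not a prime power, or if RH holds.
\end{Theorem}

We now compare these statements with earlier work, which concerns integers
$x=N$. The theorem of \cite{LZ2015} is \eqref{main} for $k>1$, with an error
term in place of $R_k(N)$. That error was stated as $\cO_k(N^{1/2})$ and was
corrected to $\cO_k(N)$ in \cite{Languasco}, in agreement with
\eqref{R-asymp}. Goldston \& Yang \cite{GY} treated $k=1$ under RH.
Br\"udern, Kaczorowski \& Perelli \cite{BKP} proved an exact formula for all
$k>0$, in which the double series is summed in one variable at a time, and
they proposed a formula for $k=0$ based on square partial sums. Cantarini
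\cite{Cantarini} gave a formula for $k=0$ and even $N$, with iterated sums
and further double series of incomplete Beta functions. His truncated
version needs one height to be much larger than the other. We know of no
previous result for $k<0$, nor of a necessary condition for convergence.
We do not improve the error term $\cO(N\log^3N)$, proved under RH in
\cite{LZ2012}, for the formula with $k=0$ and the double series omitted.

The terms of $B_k(x)$ with $T<\gamma_1,\gamma_2\le2T$ have size
$T^{-k-3/2}$ for fixed $x$. Absolute convergence therefore fails for
$k\le1/2$, and to reach $k>-1$ we must save a factor $T^{3/2}$ by
cancellation. As in the work of Landau \cite{Landau} and Gonek \cite{Gonek},
we turn a sum over zeros into oscillatory integrals indexed by $\cP$. The
saving then comes from van der Corput's estimates and from two recurrences
for the kernel
\[
  K_k(s,w)=\frac{\Gamma(s)\Gamma(w)}{\Gamma(s+w+k+1)}
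\]
of the double Mellin integral in \cite{BKP}. They are
\begin{align}
  K_k(s,w)&=K_k(s+1,w)+K_k(s,w+1)+(k+1)K_{k+1}(s,w),\label{rec1}\\
  (w+k)K_k(s,w)&=K_{k-1}(s,w)-K_{k-1}(s+1,w),\label{rec2}
\end{align}
and both follow at once from $\Gamma(z+1)=z\Gamma(z)$. Once convergence is
known, the sum is identified by analytic continuation in $k$.

\section{Settings}\label{settings}

From now on $k$ may be complex, with $|\Im(k)|\le1$, and $\kappa=\Re(k)$.
Estimates are uniform for $k$ in compact subsets of the range considered.
The functions $\Lambda$ and $r_G$ vanish off the integers. For $y,\xi>0$ let
\[
  c(y,\xi)=
  \begin{cases}
    -\Lambda(y)&\text{if $y>1$,}\\
    \log(\xi/2\pi)&\text{if $y=1$,}\\
    -y\Lambda(1/y)&\text{if $y<1$,}
  \end{cases}
\]
so that $c(y,\xi)=0$ for $y\notin\cP$. For every fixed $y>0$ we have
\begin{equation}\label{Landau}
  \sum_{0<\gamma\le t}y^\rho=\frac1{2\pi}\int_0^tc(y,\tau)\,\dx\tau+\cO_y(\log t)
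  \qquad(t\ge2).
\end{equation}
This is Landau's formula if $y>1$ and the Riemann--von Mangoldt formula if
$y=1$. The case $y<1$ follows from the symmetry $\rho\mapsto1-\overline\rho$.

For complex $\nu$ define
\[
  Z_\nu(y;T)=\sum_{|\gamma|\le T}\frac{\Gamma(\rho)\,y^{\rho+\nu}}{\Gamma(\rho+\nu+1)},
  \qquad
  \fm_\nu(y;\Xi)=-\frac{\sin(\pi\nu/2)}\pi\int_1^\Xi\frac{c(y,\xi)}{\xi^{\nu+1}}\,\dx\xi.
\]
By Lemma~\ref{L-single} below, $Z_\nu(y)=\lim_{T\to\infty}Z_\nu(y;T)$ exists
for $\Re(\nu)>0$ and for $\nu=0$. It continues holomorphically from
$\Re(\nu)>0$ to $\Re(\nu)>-1$, $\nu\ne0$, and we use the same symbol for the
continuation. If $y\notin\cP$, it is holomorphic in the whole half-plane
$\Re(\nu)>-1$.

For $\kappa>0$ let
\begin{equation}\label{e-def}
  \psi_k(y)=\sum_{m<y}\Lambda(m)\frac{(y-m)^k}{\Gamma(k+1)},\qquad
  e_k(y)=\psi_k(y)-\frac{y^{k+1}}{\Gamma(k+2)}+Z_k(y).
\end{equation}
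We obtain \eqref{main} for large $k$ by Laplace convolution, in the spirit
of Cantarini, Gambini \& Zaccagnini \cite{CGZ}. Write
$(g*h)(y)=\int_0^yg(u)h(y-u)\,\dx u$, and let $\cI^\nu$ denote convolution
with $y^{\nu-1}/\Gamma(\nu)$. Euler's Beta integral reads
\begin{equation}\label{beta}
  \frac{y^a}{\Gamma(a+1)}*\frac{y^b}{\Gamma(b+1)}=\frac{y^{a+b+1}}{\Gamma(a+b+2)}
  \qquad(\Re(a),\Re(b)>-1).
\end{equation}
In particular $e_k=\cI^{k-1}e_1$ for $\kappa>1$. For $\kappa>3$ we put
$f_k=\cI^{k-3}(e_1*e_1)$ and
\begin{equation}\label{R-def}
  R_k(x)=x^{-k}\Bigl(2\sum_{m<x}\Lambda(m)e_k(x-m)-f_k(x)\Bigr).
\end{equation}
Now apply $\cI^{k-3}$ to the identity
\[
  \psi_1*\psi_1=(\psi_1-e_1)*(\psi_1-e_1)+2\psi_1*e_1-e_1*e_1.
\]
Here $\psi_1(y)-e_1(y)=y^2/2-\sum_\rho y^{\rho+1}/(\rho(\rho+1))$. Since
$\sum_\rho|\rho|^{-2}<\infty$, we may use \eqref{beta} term by term. After
division by $x^k$, we find that \emph{\eqref{main} holds for $\kappa>3$},
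with absolutely convergent series.

By Lemma~\ref{L-rem}, $e_k(y)$ for $y>1$ and $f_k(x)$ for $x>2$ extend to
entire functions of $k$. For $0<y\le1$ we have $\psi_k(y)=0$, and
\eqref{e-def} defines $e_k(y)$ for $\kappa>-1$. Hence \eqref{R-def} defines
$R_k(x)$ for all $x>2$ and $\kappa>-1$. It is holomorphic for $k\ne0$, and
also at $k=0$ if $x\notin\cP+\cP$.

\section{Lowering the order}\label{lowering}

For $E\subset\R^2$ put
\begin{align*}
  B_k(x;E)&=\sum_{(\gamma_1,\gamma_2)\in E}K_k(\rho_1,\rho_2)x^{\rho_1+\rho_2},\\
  M_k(x;E)&=\frac{x^{-k}}{2\pi}\sum_{\substack{y_1,y_2\in\cP\\y_1+y_2=x}}
  \ \int_{\substack{|\xi|\ge1\\(\xi y_1,\xi y_2)\in E}}
  c(y_1,|\xi|)\,c(y_2,|\xi|)\,(i\xi)^{-k-1}\,\dx\xi.
\end{align*}
We call the pairs $(y_1,y_2)$ in this sum, and the lines that they span,
\emph{resonant}. There are finitely many of them, because the larger
coordinate is an integer. Note that
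\begin{equation}\label{sine}
  (i\xi)^{-k-1}+(-i\xi)^{-k-1}=-2\sin(\pi k/2)\,\xi^{-k-1}\qquad(\xi>0).
\end{equation}

A bounded set $\cD\subset\R^2$ is \emph{admissible} if $(t_1,t_2)\in\cD$
implies $[-|t_1|,|t_1|]\times[-|t_2|,|t_2|]\subset\cD$. We write
$\cD\to\R^2$ to mean that $\cD\supset[-T,T]^2$ with $T\to\infty$. A
\emph{dyadic box} is a set $\pm(U,2U]\times\pm(V,2V]$ with
$U,V\in\{10,20,40,\dots\}$, and its \emph{size} is $\max(U,V)$. There are
$\cO(\log U)$ boxes of size $U$. Since $|\gamma|>14$, each pair of ordinates
lies in exactly one box.

The following estimates are proved in \S\S\ref{off}--\ref{finite}.

\begin{Proposition}\label{P1}
Let $x>2$, $x\notin\cS$ and $10\le V\le U$. If $I_1$ and $I_2$ are
subintervals of $\pm[U,2U]$ and $\pm[V,2V]$ respectively, then, uniformly in $x$,
\[
  B_k(x;I_1\times I_2)\ll\delta(x)^{-1}x^2U^{-\kappa-1}\log^4(xU).
\]
\end{Proposition}

\begin{Proposition}\label{P2}
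Fix $x>2$, and let $\cD$ be admissible.
\begin{itemize}
\item[(i)] Let $k_0>-1/2$. If $x\in\cP$, assume also that $k_0+\beta>0$ for
every zero. Then $B_k(x;\cD)-M_k(x;\cD)$ converges as $\cD\to\R^2$,
uniformly on compact subsets of $\kappa\ge k_0$.
\item[(ii)] If $\cD\subset[-T,T]^2$ and $T\ge10$, then
\[
  B_{-1}(x;\cD)-M_{-1}(x;\cD)\ll T^{1/2}\log^5T
  +\Lambda(x)\,T\sum_{|\gamma|\le T}|\gamma|^{-3/2}(|\gamma|/T)^\beta.
\]
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{P3}
Fix $x>2$ with $x\notin\cP$ and an irrational $\lambda>0$, and let
$\cD_T=[-\lambda T,\lambda T]\times[-T,T]$. There is a function $F$,
holomorphic for $\kappa>-1$, such that for $\kappa>-1$ and every $\eps>0$
\[
  B_k(x;\cD_T)-M_k(x;\cD_T)=F(k)+\cO(T^{-\kappa-1+\eps}).
\]
\end{Proposition}

We now deduce the theorems. The relation \eqref{R-asymp} is part of
Lemma~\ref{L-rem}. The necessity of the conditions in Theorem~\ref{T1}, and
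the last assertion of Theorem~\ref{T2}, are left to \S\ref{divergence}.

\subsection{Case (c) and Theorem \ref{T2}}

Let $\kappa>-1$. Two partial sums with all heights at least $T$ differ only
in dyadic boxes of size $U>T/2$, and a rectangle meets a box in a product of
intervals. By Proposition~\ref{P1} and the symmetry in $\rho_1,\rho_2$, the
difference is
\[
  \ll\frac{x^2}{\delta(x)}\sum_{\substack{U>T/2\\U\text{ dyadic}}}
  \frac{\log^5(xU)}{U^{\kappa+1}}
  \ll\frac{x^2\log^5(xT)}{\delta(x)\,T^{\kappa+1}}.
\]
So $B_k(x)$ converges locally uniformly for $\kappa>-1$, at the stated rate.
Both sides of \eqref{main} are holomorphic there, and they agree for
$\kappa>3$. Hence they agree for $\kappa>-1$.

Formula \eqref{individual} follows, because Lemma~\ref{L-rem} gives
$R_0(N+3/4)-R_0(N-1/4)\ll\log^2N$.

\subsection{Case (b)}

Suppose that $k_0+\beta>0$ for every zero. Some zero has $\beta\le1/2$, so
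$k_0>-1/2$. There are no resonant pairs, so $M_k=0$. By
Proposition~\ref{P2}(i), $B_k(x)$ converges to a function which is
continuous for $\kappa\ge k_0$ and holomorphic for $\kappa>k_0$. Analytic
continuation and continuity give \eqref{main} at $k=k_0$.

\subsection{Case (a)}

We use Proposition~\ref{P2}(i) with $k_0=0$. For $\kappa>0$,
$M_k(x;\cD)$ tends to $M_k(x;\R^2)$ locally uniformly. So $B_k(x)$
converges, and \eqref{main} follows as before.

By \eqref{sine}, $M_0(x;\cD)=0$ for every admissible $\cD$. Hence $B_0(x)$
converges too, and uniformity gives
\[
  B_0(x)=\lim_{k\to0+}\bigl(B_k(x)-M_k(x;\R^2)\bigr).
\]
Write $x=n+y$ with $n\in\Z$ and $0<y\le1$. A resonant pair is $(n,y)$, or
$(y,n)$, or a pair of integers greater than $1$. Therefore, for $k>0$,
\[
  x^kM_k(x;\R^2)=-r_G(x)\frac{\sin(\pi k/2)}{\pi k}-2\Lambda(n)\fm_k(y;\infty).
\]
Similarly $\fm_0=0$, so Lemma~\ref{L-single} gives
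$Z_0(y)=\lim_{k\to0+}(Z_k(y)-\fm_k(y;\infty))$. Hence
\[
  R_0(x)=\lim_{k\to0+}\bigl(R_k(x)-2x^{-k}\Lambda(n)\fm_k(y;\infty)\bigr).
\]
On adding, the terms with $\fm_k$ cancel, and
\[
  B_0(x)+R_0(x)=\lim_{k\to0+}\bigl(B_k(x)+R_k(x)\bigr)+\tfrac12r_G(x).
\]
Since $G_0(x)=\lim_{k\to0+}G_k(x)+\frac12r_G(x)$, this proves \eqref{main}
for $k=0$.

\subsection{Theorems \ref{T3} and \ref{T4}}

The integral in $M_k(x;\cD_T)$ is over
$1\le|\xi|\le T\min(\lambda/y_1,1/y_2)$, and at most one of $y_1,y_2$ equals
$1$. For $k\ne0$ and large $T$, \eqref{sine} and direct integration give
\[
  M_k(x;\cD_T)=M^*(k)+(\alpha_0+\alpha_1\log T)T^{-k}.
\]
Here $M^*$ is holomorphic for $k\ne0$ and equals $M_k(x;\R^2)$ for
$\kappa>0$. This defines $\alpha_0$ and $\alpha_1$, and yields the values
stated in Theorem~\ref{T3}. For $\kappa>3$, Proposition~\ref{P3} shows that
$B_k(x)=F(k)+M^*(k)$. By continuation, \eqref{main} holds for $\kappa>-1$,
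$k\ne0$, with $F(k)+M^*(k)$ in place of $B_k(x)$. Using
Proposition~\ref{P3} once more, we get Theorem~\ref{T3}.

For the admissible set $\cD=\{|t_1|+|t_2|\le T\}$ we have
\[
  M_{-1}(N;\cD)=\frac N\pi\int_1^{T/N}
  \Bigl(r_G(N)-2\Lambda(N-1)\log\frac\xi{2\pi}\Bigr)\dx\xi.
\]
The sum over zeros in Proposition~\ref{P2}(ii) is $o(1)$ by dominated
convergence, and it is $\cO(T^{-1/2}\log^2T)$ under RH. This proves
Theorem~\ref{T4}.

\section{Lemmas}

The first two lemmas justify the definitions in \S\ref{settings}.

\begin{Lemma}\label{L-single}
For fixed $y>0$, the difference $Z_\nu(y;T)-\fm_\nu(y;T/y)$ converges as
$T\to\infty$, locally uniformly in $\Re(\nu)>-1$.
\end{Lemma}

\begin{proof}
By Stirling's formula,
$\Gamma(\rho)/\Gamma(\rho+\nu+1)=(i\gamma)^{-\nu-1}(1+\cO(|\gamma|^{-1}))$,
and the errors form an absolutely convergent series. We evaluate
$y^\nu\sum_{|\gamma|\le T}(i\gamma)^{-\nu-1}y^\rho$ by partial summation
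from \eqref{Landau} and its conjugate. The contribution of $\cO(\log t)$
converges for $\Re(\nu)>-1$. By \eqref{sine} and the substitution
$\tau=y\xi$, the main term contributes $\fm_\nu(y;T/y)$ plus a quantity
independent of $T$.
\end{proof}

\begin{Lemma}\label{L-rem}
For $y>1$ and $x>2$, $e_k(y)$ and $f_k(x)$ extend to entire functions of
$k$. For real $k>-1$ we have
\[
  e_k(y)=-\frac{\log(2\pi)}{\Gamma(k+1)}y^k+\cO_k(y^{k-1})\quad(y\ge2),
  \qquad f_k(x)\ll_kx^k\quad(x\ge3),
\]
and \eqref{R-asymp} holds.
\end{Lemma}

\begin{proof}
The function $e_1$ is continuous on $[0,\infty)$. By the explicit formula
for $\psi_1$, see \cite[Theorem 28]{Ingham}, it is smooth on $(1,\infty)$,
with $e_1'(y)=-\log(2\pi)-\frac12\log(1-y^{-2})$. Given $0<\eps\le1/4$,
write $e_1=g+h$, where $g$ is supported in $[0,1+\eps]$ and $h$ is smooth
and vanishes on $[0,1]$. Then
\[
  e_k=\cI^{k-1}g+\cI^{k+1}h'',\qquad f_k=\cI^{k-3}(g*g)+\cI^{k+1}H,
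  \qquad H=2g*h^{(4)}+h''*h''.
\]
For $y>1+\eps$ and $x>2+2\eps$ the first terms are entire in $k$, since
their kernels are not singular on the supports of $g$ and $g*g$. The second
terms are entire because $\cI^\nu q=\cI^{\nu+j}q^{(j)}$ for every smooth $q$
vanishing near $0$.

Now take $\eps=1/4$. The first terms are $\cO(y^{k-2})$ and $\cO(x^{k-4})$.
Both $q=h''$ and $q=H$ satisfy $q(u)\ll(1+u)^{-3}$. Splitting the integral
at $y/2$, we get
\[
  \int_0^y(y-u)^kq(u)\,\dx u=y^k\int_0^\infty q(u)\,\dx u+\cO(y^{k-1}).
\]
As $\int_0^\infty h''(u)\,\dx u=-\log(2\pi)$, the two estimates follow.

If the fractional part of $x$ is fixed, they give
\[
  x^kR_k(x)=-\frac{2\log(2\pi)}{\Gamma(k+1)}\sum_{m\le x-2}\Lambda(m)(x-m)^k
  +\cO\bigl((1+x^k)\log^2x\bigr).
\]
The sum is asymptotic to $x^{k+1}/(k+1)$. Indeed, the Prime Number Theorem
deals with $x-m>\eps x$. The remaining terms contribute
$\ll(\eps x)^{k+1}+x^{(k+1)/2}\log x$, by the Brun--Titchmarsh inequality
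for $x-m>x^{1/2}$ and trivially otherwise.
\end{proof}

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. For
$y\in\cP$, $y\ne1$, let $c_y(s)$ be the constant $c(y,\xi)$, and let
$c_1(s)=-\chi'(s)/\chi(s)$. In any fixed vertical strip, for $s=\sigma+it$
with $|t|\ge5$,
\begin{equation}\label{c1}
  c_1(s)=\log(|t|/2\pi)+\cO(|t|^{-1}),\qquad c_1^{(j)}(s)\ll_j|t|^{-j}\quad(j\ge1).
\end{equation}
Given $0<\eta\le1/2$, put $\sigma_y=1+\eta$ for $y>1$ and $\sigma_y=-\eta$
for $y\le1$.

\begin{Lemma}\label{L-contour}
Let $U\ge10$ and let $I$ be a subinterval of $\pm[U,2U]$. There is a complex
measure $\mu$ on the rectangle $-\eta\le\sigma\le1+\eta$,
$\operatorname{dist}(t,I)\le1$, of total variation $\cO(\log^2U+1/\eta)$,
such that
\[
  \sum_{\gamma\in I}f(\rho)=\int f\,\dx\mu
  +\sum_{y\in\cP}\frac1{2\pi}\int_Ic_y(\sigma_y+it)f(\sigma_y+it)y^{-\sigma_y-it}\,\dx t
\]
for every $f$ holomorphic on this rectangle.
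\end{Lemma}

\begin{proof}
Within distance $1$ of each endpoint of $I$ there is a height at which
$\zeta'/\zeta\ll\log^2U$ for $-1\le\sigma\le2$; see
\cite[Ch.~17]{Davenport}. Integrate $f\zeta'/\zeta$ around the rectangle
bounded by these heights and by $\sigma=-\eta$ and $\sigma=1+\eta$. We put
into $\mu$ the horizontal sides, and the corrections needed to return to the
endpoints of $I$. The corrections consist of $\cO(\log U)$ zeros and of
vertical segments of bounded length, on which $\zeta'/\zeta\ll\log U+1/\eta$.
Finally we insert $(\zeta'/\zeta)(s)=-\sum_n\Lambda(n)n^{-s}$ on the right
side, and $-(\zeta'/\zeta)(s)=c_1(s)-\sum_n\Lambda(n)n^{s-1}$ on the left side.
\end{proof}

In what follows $s=\sigma+it_1$ and $w=u+it_2$, with $\sigma,u\in[-1,3]$, and
\[
  \phi(t_1,t_2)=t_1\log|t_1|+t_2\log|t_2|-(t_1+t_2)\log|t_1+t_2|.
\]
Writing $\partial_j=\partial/\partial t_j$, we have
\begin{equation}\label{derivatives}
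  \partial_1\phi=\log\Bigl|\frac{t_1}{t_1+t_2}\Bigr|,\qquad
  \partial_1^2\phi=\frac{t_2}{t_1(t_1+t_2)},\qquad
  \partial_2^2\phi=\frac{t_1}{t_2(t_1+t_2)}.
\end{equation}
For a function $b$ on an interval, $\|b\|$ denotes $\sup|b|$ plus the total
variation of $b$.

\begin{Lemma}\label{L-kernel}
Let $10\le V\le U$, $t_1\in[U-1,2U+1]$ and $|t_2|\in[V-1,2V+1]$. If $t_2<0$
and $V>U/8$, then $K_k(s,w)\ll e^{-U/4}$. Otherwise
$K_k(s,w)=a(t_1,t_2)e^{i\phi(t_1,t_2)}$, where
\begin{equation}\label{amplitude}
  \partial_1^j\partial_2^la\ll_{j,l}U^{-\kappa-1-j}V^{-1/2-l}(V/U)^u.
\end{equation}
In this case, uniformly for $X>0$ and for subintervals of these ranges,
\begin{align}
  \int b(t_2)K_k(s,w)X^{it_2}\,\dx t_2&\ll\|b\|\,U^{-\kappa-1}(V/U)^u,\label{int2}\\
  \int b(t_1)K_k(s,w)X^{it_1}\,\dx t_1&\ll
  \frac{\|b\|\,U^{-\kappa-1}(V/U)^u}{|\log X|+V/U}.\label{int1}
\end{align}
If $|\log X|\ge6V/U$, the right-hand side of \eqref{int1} may be multiplied
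by $V^{-1/2}$. The bound \eqref{amplitude} also holds, with $V=U$, whenever
$t_1$ and $t_2$ are positive, large and $\asymp U$.
\end{Lemma}

\begin{proof}
Let $z$ be bounded, $|\Im(z)|\le1$ and $|t|\ge5$. By Stirling's formula,
\[
  \Gamma(z+it)\,|t|^{1/2-z}\exp\bigl(\pi|t|/2-it\log|t|+it\bigr)
\]
and its reciprocal have $j$-th derivatives $\cO_j(|t|^{-j})$ for $j\ge0$.
The real exponentials in $K_k$ cancel if $t_2>0$, and combine to give
$\exp(-\pi\min(t_1,|t_2|))$ if $t_2<0$. This proves the first claim. In all
other cases $t_1+t_2\asymp U$, and \eqref{amplitude} follows.

Van der Corput's tests \cite[Lemmas 4.2 and 4.4]{Titchmarsh} state that
$\int e^{i\Phi}\ll1/r$ if $\Phi'$ is monotonic and $|\Phi'|\ge r$, and that
$\int e^{i\Phi}\ll r^{-1/2}$ if $|\Phi''|\ge r$. We remove $ab$ by partial
integration. Since $|\partial_2^2\phi|\asymp1/V$, the second test gives
\eqref{int2}. Since $|\partial_1^2\phi|\asymp V/U^2$, it also gives
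\eqref{int1} when $|\log X|<6V/U$. Finally $|\partial_1\phi|\le3V/U$, so the
first test applies when $|\log X|\ge6V/U$.
\end{proof}

\begin{Lemma}\label{L-phase}
Fix $x>2$ and $y\in\cP$ with $y<x$. Let $U$ be large, $t_2>0$,
$t_2\asymp U$ and $\xi=t_2/(x-y)$. If $I\subset[U,2U]$ is an interval with
endpoints $\tau_1,\tau_2$, then
\begin{multline*}
  \frac1{2\pi}\int_Ic_y(s)K_k(s,w)(x/y)^sx^w\,\dx t_1
  =\mathbf 1_I(y\xi)\,c(y,\xi)\,x^{-k}(i\xi)^{-k-1}(x-y)^{w-1}\\
  +\cO\Bigl(\sum_{j=1,2}\frac{U^{-\kappa-1/2}\log U}{U^{1/2}+|y\xi-\tau_j|}\Bigr).
\end{multline*}
\end{Lemma}

\begin{proof}
By \eqref{derivatives}, the phase $\Phi(t_1)=\phi+t_1\log(x/y)+t_2\log x$ is
stationary only at $t_0=y\xi\asymp U$. For $t_1\asymp U$ we have
$\Phi''\asymp1/U$ and $\Phi^{(j)}\ll U^{1-j}$. The substitution
$\Phi(t_1)-\Phi(t_0)=v^2/2$, with $v\asymp(t_1-t_0)U^{-1/2}$, turns the
left-hand side into $\int g(v)e^{iv^2/2}\,\dx v$, where $v\ll U^{1/2}$ and
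$g^{(j)}\ll U^{-\kappa-1-j/2}\log U$. Integrating $ve^{iv^2/2}$ by parts
against $(g(v)-g(0))/v$, we may replace $g(v)$ by $g(0)$ at the cost of
$\cO(U^{-\kappa-3/2}\log U)$. The remaining Fresnel integral, with endpoints
$v_1$ and $v_2$, is
\[
  \sqrt{2\pi}\,e^{i\pi/4}\mathbf 1_I(t_0)+\cO\Bigl(\frac1{1+|v_1|}+\frac1{1+|v_2|}\Bigr).
\]
This accounts for the error term.

At $t_1=t_0$ we have $t_1+t_2=x\xi$, $\Phi=t_2\log(x-y)$ and
$\Phi''=(x-y)/(xy\xi)$. Stirling's formula gives
\[
  a(t_0,t_2)=\sqrt{2\pi}\,(i\xi)^{-k-3/2}\,
  \frac{y^{\sigma-1/2}(x-y)^{u-1/2}}{x^{\sigma+u+k+1/2}}\bigl(1+\cO(U^{-1})\bigr).
\]
The main term follows on inserting these values and \eqref{c1} into
\[
  g(0)=\frac1{2\pi}\,c_y(\sigma+it_0)\,a(t_0,t_2)\,(x/y)^\sigma x^u\,
  e^{i\Phi(t_0)}\Phi''(t_0)^{-1/2}.\qedhere
\]
\end{proof}

We shall use two symmetries. Both $B_k(x;E)$ and $M_k(x;E)$ are unchanged
when the coordinates are exchanged, and both are conjugated when $(k,E)$ is
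replaced by $(\overline k,-E)$. So it is enough to study boxes with $V\le U$
and $t_1>0$. Moreover, by Stirling's formula, regions where $t_1t_2<0$ and
$|t_1|\asymp|t_2|\asymp U$ contribute an amount exponentially small in $U$.

\section{Convergence of the double sum outside $\cS$}\label{off}

Here we prove Proposition~\ref{P1}. Implied constants are independent of
$x$. In the first case of Lemma~\ref{L-kernel} the trivial estimate
suffices, so we assume that \eqref{amplitude}--\eqref{int1} hold. Let
$\delta=\delta(x)$, $L=\log(xU)$ and $\eta=1/L$. Then $x^\eta\ll1$, and
$(V/U)^u\ll1$ for $u\ge-\eta$.

Put $\omega(y)=|c_y|(x/y)^{\sigma_y}$ for $y\ne1$, and $\omega(1)=Lx^{-\eta}$.
We have
\begin{equation}\label{omega}
  \sum_{y\le1}\omega(y)\ll L,\qquad\sum_{y\in\cP}\omega(y)\ll xL,\qquad
  \sum_{y\in\cP}\frac{\omega(y)}{1+|x-y|}\ll L^2.
\end{equation}
The first two bounds follow from $\sum_n\Lambda(n)n^{-1-\eta}\ll L$. For the
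third, note that the elements of $\cP\cap[x/2,2x]$ are integers with
$\omega(y)\ll L$.

We also claim that, if $v\le x$ and $\operatorname{dist}(v,\cP)\ge\delta$,
\begin{equation}\label{Sv}
  S(v):=\sum_{y\in\cP}\omega(y)\frac{x+y}{|v-y|}
  \ll\frac1\delta\Bigl(xL+\frac{x^2L^2}{1+|v|}\Bigr).
\end{equation}
The ranges $y\le1$ and $y>2x$ contribute $\cO(xL/\delta)$, by \eqref{omega}.
For integers $2\le y\le2x$ we have $\omega(y)\ll xL/y$ and
\[
  \frac1{y|v-y|}\le\frac2{\delta y(1+|v-y|)}
  \le\frac2{\delta(1+|v|)}\Bigl(\frac1y+\frac1{1+|v-y|}\Bigr).
\]
Summing over $y$ proves \eqref{Sv}. By the definition of $\delta$, we may
take $v=x$, or $v=x-y_2$ with $y_2\in\cP$.

Apply Lemma~\ref{L-contour} to $K_k(s,w)x^{s+w}$ in both variables, and call
the two measures $\mu_1$ and $\mu_2$. Each has total variation $\cO(L^2)$.
For $s$ in the support of $\mu_1$, \eqref{amplitude}, \eqref{int2} and
\eqref{omega} give
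\[
  \sum_{\gamma_2\in I_2}K_k(s,\rho_2)x^{\rho_2}\ll xL^2U^{-\kappa-1}.
\]
So the terms involving $\mu_1$ contribute $\cO(x^2L^4U^{-\kappa-1})$. Next
we use \eqref{int1} and the inequality
\begin{equation}\label{log}
  |\log(x/y)|\ge|x-y|/(x+y).
\end{equation}
They show that the other terms involving $\mu_2$ contribute
\[
  \ll xL^2U^{-\kappa-1}S(x)\ll\delta^{-1}x^2L^4U^{-\kappa-1}.
\]

There remains the sum over $y_1,y_2\in\cP$ of
\begin{equation}\label{J}
  J(y_1,y_2)=\frac1{4\pi^2}\iint_{I_1\times I_2}
  c_{y_1}(s)c_{y_2}(w)K_k(s,w)\Bigl(\frac x{y_1}\Bigr)^s\Bigl(\frac x{y_2}\Bigr)^w
  \,\dx t_1\,\dx t_2,
\end{equation}
where $\sigma=\sigma_{y_1}$ and $u=\sigma_{y_2}$. Write
$\Omega=\omega(y_1)\omega(y_2)U^{-\kappa-1}$, and split $J=J_1+J_2+J_3$
according to the three terms of \eqref{rec1}. Using \eqref{int2} with $k+1$
in place of $k$, and integrating trivially over $t_1$, we get $J_3\ll\Omega$.

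In $J_1$ we take $s+1$ as the new variable. This gives $y_1/x$ times the
integral \eqref{J} on the line $\sigma=\sigma_{y_1}+1$, with $c_{y_1}(s-1)$
in place of $c_{y_1}(s)$. These two factors are equal unless $y_1=1$, in
which case they differ by $\cO(1/U)$. By \eqref{int2}, we may restore
$c_{y_1}(s)$ at the cost of $\cO(\Omega)$. We then move the segment back to
$\sigma=\sigma_{y_1}$ by Cauchy's theorem, and use \eqref{int2} on the two
horizontal sides. We obtain
\[
  J_1-\frac{y_1}xJ\ll\Omega+\Omega\max_{0\le\tau\le1}\Bigl(\frac{y_1}x\Bigr)^{1-\tau}
  \ll\Omega\,\frac{x+y_1}x.
\]

We treat $J_2$ in the same way in the variable $w$. Now
$\|c_1(w)-c_1(w-1)\|\ll1/V$, while \eqref{int2} gains a factor $V/U$ on the
line $u=\sigma_{y_2}+1$. So restoring $c_{y_2}(w)$ again costs
$\cO(\Omega)$. On the horizontal sides we use \eqref{int1} and \eqref{log},
and find
\[
  J_2-\frac{y_2}xJ\ll\Omega+\Omega\max_{0\le\tau\le1}
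  \frac{(y_2/x)^{1-\tau}(V/U)^\tau}{|\log(x/y_1)|+V/U}
  \ll\Omega\Bigl(1+\frac{y_2(x+y_1)}{x|x-y_1|}\Bigr).
\]

Adding the three estimates, we have
\[
  (x-y_1-y_2)J\ll\Omega\,(x+y_1)\Bigl(1+\frac{y_2}{|x-y_1|}\Bigr).
\]
Since $y_2\le|x-y_1-y_2|+|x-y_1|$, it follows that
\begin{equation}\label{J-bound}
  J(y_1,y_2)\ll\Omega\,(x+y_1)\Bigl(\frac1{|x-y_1-y_2|}+\frac1{|x-y_1|}\Bigr).
\end{equation}
By \eqref{omega} and \eqref{Sv}, we conclude that
\[
  \sum_{y_1,y_2}|J(y_1,y_2)|\ll U^{-\kappa-1}\sum_{y_2}\omega(y_2)\bigl(S(x-y_2)+S(x)\bigr)
  \ll\delta^{-1}x^2L^4U^{-\kappa-1}.
\]
This proves Proposition~\ref{P1}.

\section{Convergence of the double sum at an arbitrary point}\label{on}

Here we prove Proposition~\ref{P2}. From now on $x$ is fixed, implied
constants may depend on it, and $L=\log U$. In this section $\eta=1/2$.

\subsection{Ordinates of comparable size}

Let $U$ be large, let $I\subset[U,2U]$ be an interval with endpoints
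$\tau_1\le\tau_2$, and let $\rho$ be a zero with $\gamma>0$ and
$\gamma\asymp U$. We apply Lemma~\ref{L-contour} to $K_k(s,\rho)x^{s+\rho}$.
The measure contributes $\cO(U^{-\kappa-3/2}L^2)$.

The phase of the integral attached to $y$ has the monotonic derivative
$\log(xt_1/(y(t_1+\gamma)))$, and $t_1/(t_1+\gamma)$ stays in a compact
subinterval of $(0,1)$. So this derivative is bounded away from $0$ unless
$y$ lies in a finite set $\cY\subset\cP\cap(0,x)$, independent of $U$. By
the first derivative test, the values $y\notin\cY$ contribute
$\cO(U^{-\kappa-3/2}L)$ in total. With $\xi_y=\gamma/(x-y)$,
Lemma~\ref{L-phase} now gives
\begin{multline}\label{row}
  \sum_{\gamma_1\in I}K_k(\rho_1,\rho)x^{\rho_1+\rho}
  =x^{-k}\sum_{\substack{y\in\cY\\y\xi_y\in I}}c(y,\xi_y)(i\xi_y)^{-k-1}(x-y)^{\rho-1}\\
  +\cO\Bigl(U^{-\kappa-3/2}L^2\Bigl(1+\sum_{y\in\cY}\sum_{j=1,2}
  \frac U{U^{1/2}+|y\xi_y-\tau_j|}\Bigr)\Bigr).
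\end{multline}

Let $Q=I_1\times I_2\subset[U,2U]\times[V,2V]$ with $V\asymp U$, and let
$\cD$ be admissible. We sum \eqref{row} over $\gamma\in I_2$, taking for $I$
the section of $Q\cap\cD$ at height $\gamma$. Then $\tau_1$ is constant and
$\tau_2$ is a non-increasing function of $\gamma$. So $y\xi_y-\tau_j$
increases with $\gamma$ at a rate at least $y/(x-y)$, and it lies in a given
unit interval for only $\cO(L)$ zeros. The errors therefore add up to
$\cO(U^{-\kappa-1/2}L^4)$.

For each $y$, the main term is present when $(y\xi_y,\gamma)\in Q\cap\cD$,
and this confines $\gamma$ to an interval. We sum over this interval by
\eqref{Landau}, with $x-y$ in place of $y$, and partial summation. The error
is $\cO(U^{-\kappa-1}L^2)$. After the substitution $\tau=(x-y)\xi$ we get
\begin{equation}\label{balanced}
  B_k(x;Q\cap\cD)=M_k(x;Q\cap\cD)+\cO(U^{-\kappa-1/2}L^4).
\end{equation}
This is trivially true for bounded $U$. It also holds if
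$I_2\subset-[V,2V]$, since then $M_k$ vanishes and $B_k$ is exponentially small.

\subsection{Ordinates of different size}

Choose $\eps_0\le1/8$, a power of $2$, so small that
$|\log(x/y)|\ge6\eps_0$ for all $y\in\cP\setminus\{x\}$, and that no
resonant line meets a dyadic box with $V\le\eps_0U$. Consider such a box, a
zero with $V<|\gamma|\le2V$, and an interval $I\subset\pm[U,2U]$.
Lemma~\ref{L-contour}, \eqref{amplitude} and the sharper form of
\eqref{int1} give
\begin{equation}\label{unbalanced}
  \sum_{\gamma_1\in I}K_k(\rho_1,\rho)x^{\rho_1+\rho}
  =-\frac{\Lambda(x)}{2\pi}x^\rho\int_IK_k(\tfrac32+it,\rho)\,\dx t
  +\cO(U^{-\kappa-1}V^{-1/2}L^2).
\end{equation}
The sum of the errors over these zeros is $\cO(U^{-\kappa-1/2}L^3)$.

We add up the main terms of \eqref{unbalanced} over all such boxes,
intersected with $\cD$. If $V_\gamma$ is the dyadic number with
$V_\gamma<|\gamma|\le2V_\gamma$, the total is
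\[
  X_k(\cD)=-\frac{\Lambda(x)}{2\pi}\sum_\rho x^\rho
  \int_{\substack{|t|>V_\gamma/\eps_0\\(t,\gamma)\in\cD}}K_k(\tfrac32+it,\rho)\,\dx t.
\]
By \eqref{rec2} and Cauchy's theorem, the integral of $(\rho+k)K_k(s,\rho)$
over a vertical segment reduces to integrals of $K_{k-1}(s,\rho)$ over two
horizontal segments of length $1$. Since $|\rho+k|\gg|\gamma|$,
\eqref{amplitude} gives, for $V_\gamma/\eps_0\le\tau_1\le\tau_2$,
\begin{equation}\label{X}
  \int_{\tau_1}^{\tau_2}K_k(\tfrac32\pm it,\rho)\,\dx t
  \ll|\gamma|^{\beta-3/2}\bigl(\tau_1^{-\kappa-\beta}+\tau_2^{-\kappa-\beta}\bigr).
\end{equation}

\subsection{Summing over the boxes}

Let $\cD^*$ be $\cD$ with its coordinates exchanged. We have shown that
\begin{equation}\label{decomposition}
  B_k(x;\cD)-M_k(x;\cD)=X_k(\cD)+X_k(\cD^*)+C_k(\cD)+\sum_QE_k(Q\cap\cD).
\end{equation}
Here $Q$ runs over the dyadic boxes that meet $\cD$. The term
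$E_k(Q\cap\cD)$ depends only on $Q\cap\cD$, and it is
$\cO(U^{-\kappa-1/2}\log^4U)$ if $Q$ has size $U$. The term $C_k(\cD)$ comes
from the bounded parts of the resonant lines which lie in no box. It is
$\cO(1)$, and it is independent of $\cD$ once $\cD$ is large.

Under the hypotheses of (i), the sum over $Q$ converges uniformly as
$\cD\to\R^2$, because $\kappa\ge k_0>-1/2$. If $\cD$ and $\cD'$ both contain
$[-T,T]^2$, then \eqref{X} gives
\[
  X_k(\cD)-X_k(\cD')\ll\Lambda(x)\sum_\rho|\gamma|^{-k_0-3/2}
  \min(1,|\gamma|/T)^{k_0+\beta}.
\]
This tends to $0$ as $T\to\infty$, by dominated convergence, which proves (i).

For $k=-1$ and $\cD\subset[-T,T]^2$, the sum over $Q$ is
$\cO(T^{1/2}\log^5T)$. By \eqref{X} we also have
$X_{-1}(\cD)\ll\Lambda(x)\sum_{|\gamma|\le T}|\gamma|^{\beta-3/2}T^{1-\beta}$.
This proves (ii).

\section{The finite part of the double sum}\label{finite}

Here we prove Proposition~\ref{P3}. The pairs in $\cP^2$ have sums which
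accumulate only at points of $\cP\cup\{0\}$. Since $x\notin\cP$, both
$|x-y_1|$ and, for non-resonant pairs, $|x-y_1-y_2|$ are bounded below.

We repeat the argument of \S\ref{off} with a small fixed $\eta$, leaving
aside the resonant pairs. The sums over $\cP$ still converge, and the only
loss is that now $(V/U)^u\ll U^\eta$. Hence
\[
  B_k(x;I_1\times I_2)-\sum_{y_1+y_2=x}J(y_1,y_2)\ll U^{-\kappa-1+\eta}L^4.
\]
Summed over the dyadic pieces of $\cD_T$, the left-hand side gives a
holomorphic function of $k$, independent of $T$, plus
$\cO(T^{-\kappa-1+2\eta})$. We call any quantity of this shape
\emph{acceptable}. Fix a resonant pair. It remains to show that the integral
\eqref{J}, taken over the part of $\cD_T$ with $|t_1|,|t_2|>10$, differs
from the corresponding term of $M_k(x;\cD_T)$ by an acceptable quantity.

As $y_1/y_2$ is rational, it differs from $\lambda$. Choose a smooth
function $W$ which equals $1$ near $y_1/y_2$ and is supported in a compact
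subinterval of $(0,\infty)\setminus\{\lambda\}$. We split the integral by
means of the weights $1-W(t_1/t_2)$ and $W(t_1/t_2)$.

Consider the first weight on a dyadic piece. By symmetry we may assume that
$V\le U$ and $t_1>0$, and we may ignore the exponentially small pieces. The
phase $\Phi=\phi+t_1\log(x/y_1)+t_2\log(x/y_2)$ has
\[
  \partial_1\Phi=\log(1+y_2/y_1)-\log(1+t_2/t_1),
\]
which is bounded away from $0$ on the support of $1-W$. So
$(1-W)c_{y_1}c_{y_2}a/\partial_1\Phi$ satisfies \eqref{amplitude}, up to a
factor $L$. We integrate by parts once in $t_1$. Then we apply the second
derivative test in $t_2$, both to the boundary terms and to the new
integral. The result is $\cO(U^{-\kappa-1+\eta}L)$, so the first weight
gives an acceptable total.

For the second weight, we may assume by symmetry that $\lambda>y_1/y_2$. On
the support of $W$, the condition $|t_2|\le T$ then implies
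$|t_1|\le\lambda T$. So for large $t_2>0$ the integral over $t_1$ has a
smooth, compactly supported amplitude, and no endpoints. After rescaling
$t_1$ by $t_2$, the stationary phase expansion
\cite[Theorem 7.7.5]{Hormander} gives its leading term with relative error
$\cO(1/t_2)$. That leading term was computed in Lemma~\ref{L-phase}. Thus,
with $\xi=t_2/y_2$, the function left to be integrated over $t_2\le T$ is
\[
  \frac{x^{-k}}{2\pi y_2}\,c(y_1,\xi)\,c(y_2,\xi)\,(i\xi)^{-k-1}
  +\cO(t_2^{-\kappa-2}\log t_2).
\]
The error does not depend on $T$, so its integral is acceptable. The main
term, together with its counterpart for $t_2<0$, gives the term of
$M_k(x;\cD_T)$ attached to $(y_1,y_2)$, up to a quantity independent of $T$.
Since $\eta$ can be taken arbitrarily small, Proposition~\ref{P3} follows.

\section{Divergence of the double sum}\label{divergence}

In this section $k$ is real. If $B_k(x)$ converges, then the sum of its
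terms over $|\gamma_1|\in I_1$, $|\gamma_2|\in I_2$ tends to $0$ as the
intervals $I_1$ and $I_2$ move off to infinity. Indeed, this sum is an
alternating combination of four partial sums.

\subsection{The condition $k>-1$}

Let $x>2$ be arbitrary. Let $\gamma$ be a large ordinate, and put
$\xi=\gamma/(x-1)$ and $I=((1-\eps)\xi,(1+\eps)\xi]$. Since $1$ is isolated
in $\cP$, we can fix $\eps>0$ so small that $|y\xi_y-\xi|\ge2\eps\xi$ for
all $y\in\cP\cap(0,x)$ other than $1$. Then only $y=1$ gives a main term in
\eqref{row}, and the error there is $\cO(\xi^{-k-3/2}\log^2\xi)$. Hence the
sum of the terms with $|\gamma_1|\in I$ and $|\gamma_2|=\gamma$ is
\[
  2x^{-k}\xi^{-k-1}\log\frac\xi{2\pi}\,
  \Bigl(\cos\Bigl(\gamma\log(x-1)-\frac{\pi(k+1)}2\Bigr)+o(1)\Bigr)
  \sum_{\Im(\rho)=\gamma}(x-1)^{\beta-1}.
\]
By a theorem of Littlewood \cite[Theorem 9.11]{Titchmarsh}, the gaps between
consecutive ordinates tend to $0$. As $\log(x-1)\ne0$, the cosine exceeds
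$1/2$ for infinitely many $\gamma$. For these, the sum is
$\gg\gamma^{-k-1}\log\gamma$. This proves divergence for $k\le-1$. The four
partial sums involved have heights $\asymp\gamma$, so it also proves the
last assertion of Theorem~\ref{T2}.

\subsection{The condition in (a)}

Let $(y_1,y_2)$ be a resonant pair and $-1<k<0$. Take
$I_j=(y_j\Xi,(1+\eps)y_j\Xi]$, with $\eps>0$ so small that no other resonant
line meets $I_1\times I_2$. By \eqref{balanced} and \eqref{sine}, the sum of
the terms with $|\gamma_1|\in I_1$ and $|\gamma_2|\in I_2$ is
\[
  -\frac{\sin(\pi k/2)}{\pi x^k}\int_\Xi^{(1+\eps)\Xi}
  \frac{c(y_1,\xi)c(y_2,\xi)}{\xi^{k+1}}\,\dx\xi+\cO(\Xi^{-k-1/2}\log^4\Xi).
\]
Its modulus is $\gg\Xi^{-k}$ as $\Xi\to\infty$, so the series diverges.

\subsection{The condition in (b)}

Let $x\in\cP$ and $k>-1$, and suppose that some zero
$\rho_0=\beta_0+i\gamma_0$ has $k+\beta_0\le0$. We have
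\[
  B_k(x;T_1,T_2)=x^{-k}\sum_{|\gamma|\le T_2}\Gamma(\rho)Z_{\rho+k}(x;T_1).
\]
Fix $T_2$ and let $T_1=e^v\to\infty$. Lemma~\ref{L-single} gives
\[
  B_k(x;e^v,T_2)=C(T_2)+\sum_{|\gamma|\le T_2}d(\rho)e^{-(\rho+k)v}+o(1),
\]
where
\[
  d(\rho)=-\Lambda(x)\,x^\rho\,\Gamma(\rho)\,\frac{\sin(\pi(\rho+k)/2)}{\pi(\rho+k)}\ne0.
\]
Suppose that the double series converges. Then, for a large fixed
$T_2\ge|\gamma_0|$, the exponential polynomial
\[
  P(v)=C(T_2)-B_k(x)+\sum_{|\gamma|\le T_2}d(\rho)e^{-(\rho+k)v}
\]
satisfies $|P(v)|\le|d(\rho_0)|/2$ for all large $v$. Distinct zeros give
distinct non-real exponents. An exponential polynomial which is bounded as
$v\to+\infty$ contains no growing exponential, so $k+\beta_0=0$. The mean
value of $P(v)e^{i\gamma_0v}$ over $[0,\infty)$ is then $d(\rho_0)$ times
the multiplicity of $\rho_0$. This contradicts the bound for $P$, and
completes the proof of Theorem~\ref{T1}.

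\end{document}
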